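\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sect}{\operatorname{Sect}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title[Sharp localized conditions for the $L^q$-Liouville property]{The $L^q$-Liouville property under sharp curvature conditions on half spaces and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $1\le q<\infty$ we characterize the monotone lower Ricci bounds, expressed in terms of the Busemann function of a geometric half space, which force every nonnegative superharmonic $L^q$ function to be constant. In particular, the theorem of Pessoa, Pigola and Setti on the $L^1$-Liouville property holds at the endpoint $B=\sqrt m/(m-1)$ and fails beyond it. Below the endpoint, the half space can be replaced by an explicit cone contained in it. We also prove that nonnegative Ricci curvature on a star-shaped cone of aperture $\arccos(1/\sqrt m)$ implies the $L^1$-Liouville property, and that no smaller aperture does.
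\end{abstract}

\maketitle

\section{Introduction}

The potential theory of a complete Riemannian manifold is governed by its geometry at infinity. In order to prove parabolicity or stochastic completeness one has to control every way of escaping to infinity, because a single bad end destroys both properties; see \cite{Gr99}. The integrability of positive superharmonic functions behaves differently. One sufficiently large region can prevent it, whatever the rest of the manifold looks like.\smallskip

Given $1\le q<\infty$, a manifold $M$ is called $L^q$-Liouville if all of its nonnegative superharmonic functions of class $L^q$ are constant. The property becomes stronger as $q$ increases. For $q=1$, A. Grigor'yan \cite{Gr88} showed that it amounts to the nonintegrability of the Green's kernel, that is, to an infinite mean exit time, and that it follows from stochastic completeness. The converse implication fails \cite{BPS,PPS}. The whole scale of exponents was recently studied by Grigor'yan, L.F. Pessoa and A.G. Setti \cite{GPS}, who obtained characterizations in terms of capacities and of the Green's kernel, as well as sufficient conditions on the global volume growth.\smallskip

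Localized conditions were introduced by Pessoa, S. Pigola and Setti \cite{PPS}. Let $\gamma$ be a ray in a complete $m$-dimensional manifold, let $r$ be the distance from $\gamma(0)$, and let $M^+=\bigcup_{t>0}B_t(\gamma(t))$ be the corresponding half space. They proved in \cite[Section 5.1]{PPS} that $M$ is $L^1$-Liouville provided that
\begin{equation}\label{quad}
\Ric\ge-\frac{(m-1)B^2}{1+r^2}
\end{equation}
on $M^+$, with $0\le B<\sqrt m/(m-1)$. The same constant appears in the lower volume estimates of J. Cheeger, M. Gromov and M. Taylor \cite{CGT}; see also \cite{So}. We know of no later improvement of this theorem. It leaves three questions open: how much negative curvature can be allowed, how strong a conclusion can be drawn, and how small the region can be.\smallskip

We answer the first two questions together (Theorem \ref{th-half}). Let $-h$ be the Busemann function of $\gamma$, so that $M^+=\{h>0\}$ and $h\le r$. Let $\Lambda\ge0$ be smooth and nonincreasing, and let $\sigma$ be the positive nonincreasing solution of $\sigma''=\Lambda\sigma$ with $\sigma(0)=1$. The bound $\Ric\ge-(m-1)\Lambda(h)$ on $M^+$ implies the $L^q$-Liouville property \emph{if and only if}
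\begin{equation}\label{crit}
\int_1^{+\infty}\Big(\frac{\sigma(s)}{s}\Big)^{(m-1)q}s^{m-1}\,ds=+\infty .
\end{equation}
For $q=1$ the same criterion is necessary and sufficient for the bound $\Ric\ge-(m-1)\Lambda(r)$. Thus the exact range in \eqref{quad} is $B\le\sqrt m/(m-1)$, and nonnegative Ricci curvature on a half space yields the $L^q$-Liouville property exactly for $q\le m/(m-1)$ (Corollary \ref{cor-quad}).\smallskip

As for the third question, we first show that, in the whole range of $B$ covered by \cite{PPS}, it suffices to assume \eqref{quad} on a cone $\bigcup_{t>0}B_{\kappa t}(\gamma(t))\subset M^+$, for an explicit $\kappa<1$ (Theorem \ref{th-subcone}). The best one can hope for is suggested by Euclidean space. A circular cone of $\rr^m$ has infinite mean exit time precisely when the angle between its axis and its generators, which we call its aperture, is at least
\[
\theta_m=\arccos(1/\sqrt m).
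\]
This goes back to D.L. Burkholder \cite{Bu}, and it was extended to exact warped product cones in \cite[Section 5.3]{PPS}. We prove that the same threshold holds under a mere curvature inequality. It is enough to have $\Ric\ge0$ on the star-shaped hull of $\{h>r\cos\theta_m\}$ (Theorem \ref{th-star}), or $\sect\ge0$ on $\bigcup_{t>0}B_{t\sin\theta_m}(\gamma(t))$ (Theorem \ref{th-sect}). Both statements are false for every smaller angle. When $m\ge3$, we have not been able to replace the sectional curvature by the Ricci curvature in the latter statement; see Remark \ref{rmk-open}.\smallskip

The use of the Laplacian comparison theorem on large balls centered along the ray comes from \cite{PPS}. Here the comparison functions are arranged so that their Laplacian is negative only far from the origin. This bounds the Green's kernel from below at each scale separately, which is what the borderline cases require. We also use the barriers of E. Calabi \cite{Ca} and the argument by which Cheeger and D. Gromoll \cite{CG} estimate the Laplacian of a Busemann function.\smallskip

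The paper is organized as follows:
\begin{itemize}
\item[-] Section \ref{sec-tools} introduces half spaces and cones and collects the comparison results that we need.
\item[-] In Section \ref{sec-examples} we construct the manifolds which show that the curvature bounds and the aperture $\theta_m$ cannot be improved.
\item[-] Section \ref{sec-main} contains the Liouville theorems, first on half spaces and then on cones.
\end{itemize}

\section{Some potential theory along a ray}\label{sec-tools}

Throughout the paper $(M,g)$ is a connected, complete Riemannian manifold without boundary, of dimension $m\ge2$, and $1\le q<\infty$. When $M$ is nonparabolic, $G(x,y)$ denotes its minimal positive Green's kernel and $Gf=\int_MG(\cdot,y)f(y)\,dy$. We fix a smooth nonincreasing function $\chi:\rr\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,+\infty)$.

\subsection{Lower bounds for the Green's kernel}

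We begin with the elementary half of the characterization given in \cite{Gr88,GPS}.

\begin{lemma}\label{lem-green}
If $M$ is not $L^q$-Liouville, then it is nonparabolic and $G(x_0,\cdot)\in L^q(M\setminus B_1(x_0))$ for every $x_0\in M$.
\end{lemma}
\begin{proof}
Let $u\in L^q(M)$ be nonnegative, superharmonic and nonconstant. Then $u>0$ and $M$ is nonparabolic. Choose $C$ so that $G(x_0,\cdot)\le Cu$ on $\partial B_1(x_0)$. Applying the maximum principle to the Dirichlet Green's kernels of an exhaustion, we see that this inequality holds on $M\setminus B_1(x_0)$.
\end{proof}

Differential inequalities for nonsmooth functions are understood in the barrier sense. Thus $\Delta\Phi\ge a$ at $x$ means that, for every $\epsilon>0$, there is a $C^2$ function $\phi\le\Phi$ near $x$ with $\phi(x)=\Phi(x)$ and $\Delta\phi(x)\ge a-\epsilon$. Upper bounds are defined by changing signs.

\begin{lemma}\label{lem-potential}
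Let $M$ be nonparabolic. Let $\Phi\in C^0(M)$ be such that $\{\Phi>0\}$ is relatively compact, and let $f\ge0$ be upper semicontinuous with compact support. If $\Delta\Phi\ge-f$ on $\{\Phi>0\}$, then $\Phi\le Gf$ on $M$.
\end{lemma}
\begin{proof}
Let $0\le f_1\in C^\infty_c(M)$ satisfy $f_1>f$ on $\{\Phi>0\}$. If $\Phi-Gf_1$ were positive somewhere, it would attain its maximum at a point $x\in\{\Phi>0\}$. For a barrier $\phi$ at $x$ with $\Delta\phi(x)>-f_1(x)$, the function $\phi-Gf_1$ would have a local maximum and a positive Laplacian at $x$, which is impossible. Hence $\Phi\le Gf_1$. Now let $f_1\to f$ pointwise and boundedly, with supports in a fixed compact set.
\end{proof}

\subsection{Half spaces and cones}

Let $\gamma:[0,+\infty)\to M$ be a unit speed ray. We set
\[
o=\gamma(0),\qquad x_0=\gamma(1),\qquad r=d(o,\cdot),\qquad h_t=t-d(\cdot,\gamma(t)),\qquad h=\lim_{t\to+\infty}h_t .
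\]
By the triangle inequality, $h_t$ is nondecreasing in $t$, the function $h$ is $1$-Lipschitz, and $h_t\le h\le r$. The half space of $\gamma$ is $M^+=\{h>0\}$.

\begin{definition}
For $0<\theta<\pi/2$, let
\[
\CC_\theta=\bigcup_{t>0}B_{t\sin\theta}(\gamma(t)),\qquad \KK_\theta=\{h>r\cos\theta\}.
\]
The \emph{star-shaped cone} $\widehat\KK_\theta$ is the union of the minimizing geodesics from $o$ to the points of $\KK_\theta$.
\end{definition}

In $\rr^m$ these three sets coincide, up to the vertex, with the open circular cone of aperture $\theta$. In general $\CC_\theta$ and $\KK_\theta$ are contained in $M^+$. We make no such claim for $\widehat\KK_\theta$.

\begin{definition}
A \emph{profile} is a smooth nonincreasing function $\Lambda:[0,+\infty)\to[0,+\infty)$. Its \emph{principal solution} is the positive nonincreasing solution $\sigma$ of $\sigma''=\Lambda\sigma$ with $\sigma(0)=1$.
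\end{definition}

The existence of $\sigma$ is classical \cite[Chapter XI, Section 6]{Ha}. The independent solution $\sigma\int_0^s\sigma^{-2}$ is convex and increasing, so every bounded solution is a multiple of $\sigma$. Given $B\ge0$, we shall always write
\begin{equation}\label{beta}
\beta=\frac{\sqrt{1+4B^2}-1}{2},\qquad k=(m-1)\beta .
\end{equation}
Thus $s^{-\beta}$ and $s^{1+\beta}$ solve $\sigma''=B^2s^{-2}\sigma$, and $k\le1$ if and only if $B\le\sqrt m/(m-1)$.

\subsection{Comparison results}

We use the Laplacian and volume comparison theorems in the following form; see \cite[Chapter 2]{PRS} and \cite{Ca}. Suppose that a unit speed minimizing geodesic issuing from $z$ satisfies $\Ric\ge-(m-1)j''(\rho)/j(\rho)$ at distance $\rho$ from $z$, where $j(0)=0$, $j'(0)=1$ and $j(\rho)>0$ for $\rho>0$. Then along this geodesic $\Delta d(z,\cdot)\le(m-1)j'/j$, and the volume density in polar coordinates is at most $j^{m-1}$. The barriers are distance functions up to additive constants. In particular they have unit gradient, so the usual chain rule applies to compositions with nondecreasing $C^2$ functions.

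\begin{lemma}\label{lem-comp}
Let $\sigma$ be a positive nonincreasing $C^2$ function on $[a,t]$.
\begin{itemize}
\item[(i)] Let $c:[a,t]\to M$ be a unit speed minimizing geodesic with $\Ric\ge-(m-1)\sigma''(s)/\sigma(s)$ at $c(s)$. Then, at the point $c(a)$,
\[
-\Delta d(\cdot,c(t))\ge(m-1)\Big(\frac{\sigma'(a)}{\sigma(a)}-\frac1{t-a}\Big).
\]
\item[(ii)] Let $t>0$, and assume that $\Ric\ge-(m-1)(\sigma''/\sigma)(h_t)$ on the closed ball $\{h_t\ge a\}$. Set $w(s)=[(t-s)\sigma(s)]^{m-1}$. Then $\Delta h_t\ge(w'/w)(h_t)$ on $\{a\le h_t<t\}$ and, for every Borel function $\varphi\ge0$,
\[
\int_{\{h_t\ge a\}}\varphi(h_t)\le|\mathbb S^{m-1}|\,\sigma(t)^{1-m}\int_a^t\varphi(s)w(s)\,ds .
\]
\end{itemize}
\end{lemma}
\begin{proof}
The function $\psi(s)=\sigma(t)\sigma(s)\int_s^t\sigma^{-2}$ solves $\psi''=(\sigma''/\sigma)\psi$, with $\psi(t)=0$ and $\psi'(t)=-1$. Since $\sigma$ is nonincreasing,
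\[
\frac{\psi'(s)}{\psi(s)}=\frac{\sigma'(s)}{\sigma(s)}-\frac{\sigma(s)^{-2}}{\int_s^t\sigma^{-2}}\ge\frac{\sigma'(s)}{\sigma(s)}-\frac1{t-s},
\qquad \psi(s)\le\frac{(t-s)\sigma(s)}{\sigma(t)} .
\]
Both assertions follow from the comparison theorems with $j(\rho)=\psi(t-\rho)$.
\end{proof}

\section{Localized curvature bounds vs integrable superharmonic functions}\label{sec-examples}

The examples of this section mark the limits of any localized Liouville theorem. The first one deals with an arbitrary profile and an arbitrary exponent.

\begin{example}\label{ex-warped}
Let $\Lambda$ be a profile for which the integral in \eqref{crit} converges. We construct a complete manifold which satisfies $\sect\ge-\Lambda(h)$ on a half space and is not $L^q$-Liouville.

Extend the principal solution $\sigma$ to a smooth positive function on $\rr$, with $\sigma(s)=e^{-s^3}$ for $s\le-1$, and let
\[
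M=\rr\times\rr^{m-1},\qquad g=ds^2+\sigma(s)^2|dx|^2,\qquad\gamma(t)=(t,0).
\]
Then $M$ is complete, $\gamma$ is a ray and $h\le s$, so that $M^+\subset\{s>0\}$. The sectional curvatures lie between $-\sigma''/\sigma$ and $-(\sigma'/\sigma)^2$. By convexity $\sigma'\to0$ at $+\infty$, whence
\[
\sigma'(s)^2=-\int_s^{+\infty}\Lambda\,(\sigma^2)'\le\Lambda(s)\sigma(s)^2\qquad\text{for }s\ge0.
\]
Therefore $\sect\ge-\Lambda(s)\ge-\Lambda(h)$ on $M^+$.

Set $\mu=\sigma^{m-1}$ and $S(s)=\int_{-\infty}^s\mu^{-1}$. The function $S$ is positive, harmonic and nonconstant, so $M$ is nonparabolic. Moreover $\mu S\le s^{-2}$ for $s\le-1$. Take $0\le f\in C^\infty_c(\{s<0\})$ with $\int_Mf=1$. Then $u=Gf$ is smooth, bounded, positive, superharmonic and nonconstant. We claim that $u\in L^q(M)$.\smallskip

\noindent\textbf{The integral of $u$ over the slices.} For $0\le\varphi\in C_c^\infty(\rr)$, the nonnegative nondecreasing function
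\[
W(s)=\int_\rr S(\min\{s,v\})\varphi(v)\mu(v)\,dv
\]
solves $\Delta W=-\varphi$ on $M$. Hence $G\varphi\le W$ by minimality, and $\int_Mu\varphi=\int_Mf\,G\varphi\le W(0)$. Since $\varphi$ is arbitrary,
\begin{equation}\label{slice}
\int_{\rr^{m-1}}u(s,x)\,dx\le S(\min\{s,0\})
\end{equation}
for almost every $s$, and then for every $s$ by Fatou's lemma. As $u$ is bounded, it follows that $\int_{\{s<2\}}u^q<+\infty$.\smallskip

\noindent\textbf{The supremum of $u$ over the slices.} On $\{s>0\}$ the function $u$ is harmonic. Let $\hat u(s,\xi)$ be its Fourier transform in $x$, which is bounded by \eqref{slice}. Translations in $x$ are isometries, so Harnack's inequality gives $u(s,x)\le Cu(s_0,x)$ for $s$ near any $s_0>0$, uniformly in $x$. Thus $\hat u$ is continuous. For fixed $\xi$ it is a distributional, hence smooth, solution of $(\mu\hat u')'=|\xi|^2\mu\sigma^{-2}\hat u$. Consequently $z=|\hat u(\cdot,\xi)|^2$ satisfies
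\[
(\mu z')'\ge2|\xi|^2\mu\sigma^{-2}z\qquad\text{on }(0,+\infty).
\]
Since $z$ is bounded and $\mu\le1$, we must have $z'\le0$. Integrating twice we obtain, for $0<a<b$,
\[
z(a)\ge(1+2|\xi|^2L)\,z(b),\qquad L=\int_a^b\int_v^b\frac{\mu(y)}{\mu(v)\sigma(y)^2}\,dy\,dv .
\]
For $i\ge0$, let $\ell_i$ be the length of the interval $\{v\in[a,b]:2^{-i-1}<\sigma(v)/\sigma(a)\le2^{-i}\}$. We keep only the pairs $v<y$ which lie in the same interval, and apply the Cauchy--Schwarz inequality, to get
\[
L\ge\frac{2^{-m}}{\sigma(a)^2}\sum_i4^i\ell_i^2\ge\frac34\cdot\frac{2^{-m}(b-a)^2}{\sigma(a)^2}.
\]
Dividing $[s/2,s]$ into $m$ equal parts, we deduce that
\[
|\hat u(s,\xi)|\le C\Big(1+\frac{s^2|\xi|^2}{\sigma(s/2)^2}\Big)^{-m/2}.
\]
The right hand side is integrable over $\rr^{m-1}$, and Fourier inversion yields $u(s,x)\le C(\sigma(s/2)/s)^{m-1}$. Together with \eqref{slice} and $\mu(s)\le\sigma(s/2)^{m-1}$, this gives
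\[
\int_{\{s>2\}}u^q\le C\int_2^{+\infty}\Big(\frac{\sigma(s/2)}{s}\Big)^{(m-1)q}s^{m-1}\,ds<+\infty,
\]
as claimed.
\end{example}

When $q=1$ the slices can be taken compact, and then $h$ can be replaced by $r$.

\begin{example}\label{ex-cusp}
Let $\Lambda$ be a profile with $\int^{+\infty}\sigma^{m-1}<+\infty$. Let $(\mathbb T^{m-1},g_{\mathbb T})$ be a flat torus of diameter at most $1$. Endow $M=\rr\times\mathbb T^{m-1}$ with the metric $ds^2+\tilde\sigma(s)^2g_{\mathbb T}$, where $\tilde\sigma>0$ is smooth, $\tilde\sigma(s)=\sigma(s+1)$ for $s\ge0$, and $\tilde\sigma(s)=e^{-s^3}$ for $s\le-1$. The half space of the ray $\gamma(t)=(t,\bar x)$ lies in $\{s>0\}$, where $r\le s+1$. As above,
\[
\sect\ge-\Lambda(s+1)\ge-\Lambda(r)\qquad\text{on }M^+.
\]
The function $\min\{1,\int_{-\infty}^s\tilde\sigma^{1-m}\}$ is positive, superharmonic, nonconstant and integrable. Hence $M$ is not $L^1$-Liouville.
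\end{example}

The last example concerns cones. It turns a superharmonic function on a Euclidean cone into a global one, by inflating its level sets outside the cone.

\begin{example}\label{ex-cone}
Let $0<\theta<\theta_m$. We construct a complete metric $g$ on $\rr^m$ which is flat on $\CC_\theta\cup\widehat\KK_\theta$, for a suitable ray, and is not $L^1$-Liouville.

The subscript $0$ refers to the Euclidean metric. Write $x=(x_1,x')$, let $K=\{|x'|\le x_1\tan\theta\}$, and set
\[
F(x)=x_1\sqrt{1+x_1^2}\,\tan^2\theta-|x'|^2 .
\]
The function $v\sqrt{1+v^2}$ has first derivative at least $1$ and second derivative at most $2$. Therefore
\[
F\ge0\text{ on }K,\qquad|\nabla_0F|\ge\tan^2\theta,\qquad\Delta_0F\le-c_0,
\]
where $c_0=2(m-1-\tan^2\theta)>0$. Let $u=\zeta(F)$, where $\zeta$ is smooth, $\zeta>0$, $\zeta'>0$, and $\zeta(v)=2+v$ for $v\ge-1$. The smooth nonnegative function
\[
\omega=\chi(F+1)\sqrt{1+(\Delta_0u+c_0)^2}
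\]
vanishes on $\{F\ge0\}$ and satisfies $\omega\ge\Delta_0u+c_0$ everywhere.

The vector field $\nabla_0F/|\nabla_0F|^2$ is bounded, so its flow identifies $\rr^m$ with $\rr\times\{F=0\}$. Integrating along the flow lines, we find a smooth function $\psi$ such that
\[
(m-1)\,d\psi(\nabla_0u)=-\omega,\qquad\psi=0\ \text{ on }\{F=0\}.
\]
Note that $\psi=0$ on $\{F\ge0\}$ and $\psi\ge0$ everywhere. With $n=dF/|\nabla_0F|$, define
\[
g=n\otimes n+e^{2\psi}(g_0-n\otimes n).
\]
Then $g\ge g_0$, so $g$ is complete, and $g=g_0$ on $K$. Since $\nabla_gu=\nabla_0u$ and the volume element is multiplied by $e^{(m-1)\psi}$,
\[
\Delta_gu=\Delta_0u+(m-1)\,d\psi(\nabla_0u)\le-c_0 .
\]
Thus $(\rr^m,g)$ is nonparabolic, and $\int G(x,y)\,dy\le u(x)/c_0$ by comparison on an exhaustion. The function $\min\{G(x,\cdot),1\}$ violates the $L^1$-Liouville property.

Finally, $g$-distances are at least the Euclidean ones, with equality on the convex set $K$. Hence $\gamma(t)=(t,0)$ is a ray, $h\le x_1$ and $r\ge|x|$. It follows that $\CC_\theta$ and $\KK_\theta$ lie in $K$. A minimizing geodesic from $0$ to $x\in K$ has Euclidean length at most $|x|$, so it is a straight segment. Therefore $\widehat\KK_\theta\subset K$ as well.
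\end{example}

\section{Localized geometric conditions for the $L^q$-Liouville property}\label{sec-main}

We now prove the Liouville theorems. In each case we apply Lemma \ref{lem-potential}, at the point $x_0=\gamma(1)$, to a family of functions whose sources $f$ move off to infinity. The constants $C$ and $C_1$ never depend on the member of the family.

\subsection{Ricci curvature bounded below on a half space}

\begin{theorem}\label{th-half}
Let $m\ge2$ and $1\le q<\infty$, and let $\Lambda$ be a profile with principal solution $\sigma$. The following are equivalent:
\begin{itemize}
\item[(i)] $\displaystyle\int_1^{+\infty}\big(\sigma(s)/s\big)^{(m-1)q}s^{m-1}\,ds=+\infty$;
\item[(ii)] every complete $m$-dimensional manifold satisfying $\Ric\ge-(m-1)\Lambda(h)$ on the half space of some ray is $L^q$-Liouville.
\end{itemize}
If $q=1$, they are also equivalent to:
\begin{itemize}
\item[(iii)] every complete $m$-dimensional manifold satisfying $\Ric\ge-(m-1)\Lambda(r)$ on the half space of some ray is $L^1$-Liouville.
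\end{itemize}
\end{theorem}
\begin{proof}
Example \ref{ex-warped} shows that (ii) implies (i). When $q=1$, (ii) implies (iii) because $\Lambda(r)\le\Lambda(h)$ on $M^+$, and (iii) implies (i) by Example \ref{ex-cusp}.

It remains to prove that (i) implies (ii). By Lemma \ref{lem-green} we may assume that $M$ is nonparabolic, and it suffices to show that $G(x_0,\cdot)\notin L^q(M\setminus B_1(x_0))$. Fix $t\ge4$. On $B_t(\gamma(t))$ we have $0<h_t\le h$, hence $\Ric\ge-(m-1)\Lambda(h_t)$. Thus Lemma \ref{lem-comp} (ii) applies for every $a\in(0,t)$. With $w$ as in that lemma, define
\[
\Phi=\int_0^{h_t}\frac{\chi(s/t)}{w(s)}\,ds\quad\text{on }B_t(\gamma(t)),\qquad\Phi=0\quad\text{elsewhere}.
\]
This function is constant near $\gamma(t)$. On $\{\Phi>0\}$ it satisfies
\[
\Delta\Phi\ge-f,\qquad f=\frac{|\chi'(h_t/t)|}{t\,w(h_t)},
\]
and $f$ is supported in $A_t=\{t/2\le h_t\le3t/4\}$. On this set $w(h_t)\ge(t\sigma(t)/4)^{m-1}$. Using also the integral estimate of Lemma \ref{lem-comp}, we obtain
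\[
\|f\|_{L^\infty}\le C\,t^{-m}\sigma(t)^{1-m},\qquad\|f\|_{L^1}\le C\,\sigma(t)^{1-m}.
\]
By interpolation, $\|f\|_{L^{q'}}\le C\,t^{-m/q}\sigma(t)^{1-m}$, where $q'$ is the exponent conjugate to $q$.

On the other hand, $h_t(x_0)=1$ and $w\le t^{m-1}$, so $\Phi(x_0)\ge t^{1-m}$. Lemma \ref{lem-potential} and H\"older's inequality give
\[
t^{1-m}\le C\,t^{-m/q}\sigma(t)^{1-m}\,\|G(x_0,\cdot)\|_{L^q(A_t)} .
\]
Since $\sigma(s)/s$ is decreasing, we conclude that
\[
C^q\int_{A_t}G(x_0,y)^q\,dy\ \ge\ t^m\Big(\frac{\sigma(t)}t\Big)^{(m-1)q}\ \ge\ 4^{-m}\int_t^{4t}\Big(\frac{\sigma(s)}s\Big)^{(m-1)q}s^{m-1}\,ds .
\]
Now $A_t\subset\{t/2\le r\le3t/2\}$. Hence the sets $A_{4^i}$, $i\ge1$, are pairwise disjoint and do not meet $B_1(x_0)$. Summing over $i$ and using (i) completes the proof.
\end{proof}

\begin{corollary}\label{cor-quad}
Assume that \eqref{quad} holds on a half space of $M$, and let $\beta$ be as in \eqref{beta}. Then $M$ is $L^q$-Liouville whenever
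\[
1\le q\le\frac{m}{(m-1)(1+\beta)} .
\]
In particular:
\begin{itemize}
\item[(i)] $M$ is $L^1$-Liouville if $B\le\sqrt m/(m-1)$, and this fails in general for every larger $B$;
\item[(ii)] if $\Ric\ge0$ on a half space, then $M$ is $L^q$-Liouville for $q\le m/(m-1)$, and this fails in general for every larger $q$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $\Lambda(s)=B^2/(1+s^2)$. The equation $\sigma''=\Lambda\sigma$ has a regular singular point at infinity, and its bounded solutions are asymptotic to multiples of $s^{-\beta}$. So \eqref{crit} holds if and only if $q(m-1)(1+\beta)\le m$. Now apply Theorem \ref{th-half}, recalling that $\Lambda(r)\le\Lambda(h)$.
\end{proof}

\begin{remark}
Theorem \ref{th-half} also allows more negative curvature than the endpoint of Corollary \ref{cor-quad} (i). Let $\sigma$ be a multiple of $[(s+e)\log(s+e)]^{-1/(m-1)}$. Then $y=-\sigma'/\sigma$ is positive, decreasing and convex, so $\Lambda=y^2-y'$ is a profile. It satisfies \eqref{crit} with $q=1$, although
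\[
\Lambda(s)\ge\frac{m}{(m-1)^2(s+e)^2}\Big(1+\frac1{\log(s+e)}\Big).
\]
\end{remark}

\subsection{Ricci curvature bounded below on a cone inside the half space}

Away from the endpoint of Corollary \ref{cor-quad}, only a part of the half space is needed. The next result applies, in particular, when $q=1$ and $B<\sqrt m/(m-1)$.

\begin{theorem}\label{th-subcone}
Let $B\ge0$ and $q\ge1$ be such that
\[
\delta=\frac mq-(m-1)(1+\beta)>0,
\]
and let $\sin\theta\ge1-\delta^2/(8m)$. Assume that \eqref{quad} holds on $\CC_\theta$ or, more generally, that $\Ric\ge-(m-1)B^2/h^2$ on $\CC_\theta$. Then $M$ is $L^q$-Liouville.
\end{theorem}
\begin{proof}
Suppose that $M$ is not $L^q$-Liouville. With $k$ as in \eqref{beta}, set
\[
\nu=1+k+\delta=2-m+\frac mq,\qquad p=\nu-\frac\delta2,\qquad\eta=\frac\delta{2m},\qquad\epsilon=\frac{\eta\delta}4=\frac{\delta^2}{8m}.
\]
Note that $\delta\le1$, $1<p<\nu\le2$ and $\epsilon<\eta\le1/4$. Define $\varphi(y)=p\int_\epsilon^yv^{p-1}\chi(v)\,dv$ for $y\ge\epsilon$, and $\varphi(y)=0$ for $y\le\epsilon$. For $T\ge1$ let
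\[
V_t=t^\nu\varphi(h_t/t),\qquad\Phi_T=\sup_{0<t\le T}V_t .
\]
Since $0\le V_t\le\varphi(1)t^\nu$, the function $\Phi_T$ is continuous, and the supremum is attained wherever it is positive. Moreover $\{\Phi_T>0\}\subset B_{2T}(o)$ and $\Phi_T(x_0)\ge V_1(x_0)=\varphi(1)>0$.

Let $\Phi_T(x)=V_t(x)>0$, and put $y=h_t(x)/t\in(\epsilon,1]$. Every barrier for $V_t$ at $x$ is a barrier for $\Phi_T$. The ball $\{h_t\ge h_t(x)\}$ lies in $\CC_\theta$, and on it $\Ric\ge-(m-1)B^2/h_t^2$. Lemma \ref{lem-comp}, with $\sigma(s)=s^{-\beta}$, gives
\begin{equation}\label{lapV}
\Delta\Phi_T(x)\ge t^{\nu-2}\Big[\varphi''(y)-\Big(\frac ky+\frac{m-1}{1-y}\Big)\varphi'(y)\Big],
\end{equation}
where the bracket is understood to vanish for $y\ge3/4$. We distinguish two cases.

If $y\le\eta$, the bracket equals $\varphi'(y)\big(\frac{\delta}{2y}-\frac{m-1}{1-y}\big)$. This is nonnegative, because $y(2m-2+\delta)\le\delta$.

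If $y>\eta$, we claim that $t=T$. Indeed, the function $Q(v)=\nu\varphi(v)-v\varphi'(v)$ satisfies
\[
Q'(v)=(\nu-p)\varphi'(v)-pv^p\chi'(v)\ge0\quad\text{for }v>\epsilon,\qquad
Q(\eta)=\eta^p\Big(\frac\delta2-\nu\Big(\frac\delta4\Big)^p\Big)>0 .
\]
Hence $Q(y)>0$. For $\tau\ge t$ we have $V_\tau(x)\ge\tau^\nu\varphi(h_t(x)/\tau)$. The right hand side equals $V_t(x)$ at $\tau=t$, where its derivative is $t^{\nu-1}Q(y)>0$. Since $t$ is a maximum point, the claim follows.

The bracket in \eqref{lapV} is bounded, so we have proved that
\[
\Delta\Phi_T\ge-C\,T^{\nu-2}\,\mathbf 1_{A_T}\quad\text{on }\{\Phi_T>0\},\qquad\text{where }A_T=\{h_T\ge\eta T\}.
\]
Lemma \ref{lem-comp} also gives $\vol(A_T)\le CT^m$. By Lemma \ref{lem-potential} and H\"older's inequality,
\[
\varphi(1)\le C_1\,T^{\nu-2+m-m/q}\,\|G(x_0,\cdot)\|_{L^q(A_T)}=C_1\,\|G(x_0,\cdot)\|_{L^q(A_T)}.
\]
Since $A_T\subset\{r\ge\eta T\}$, the right hand side tends to $0$ as $T\to+\infty$ by Lemma \ref{lem-green}. This is a contradiction.
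\end{proof}

\subsection{Cones of critical aperture}

The Euclidean cone of aperture $\theta_m$ is a nodal domain of the harmonic polynomial $mx_1^2-|x|^2$. We transplant this polynomial to $M$ in two ways. The first one replaces $x_1$ by $h$ and $|x|$ by $r$. The Ricci curvature bounds $\Delta h^2$ from below and $\Delta r^2$ from above, and these are exactly the signs that we need.

\begin{theorem}\label{th-star}
Let $0\le B<\sqrt m/(m-1)$, let $k$ be as in \eqref{beta}, and let $\theta\in(0,\pi/2)$ satisfy
\begin{equation}\label{angle}
\cos^2\theta\le\frac{1-k}{m+k}.
\end{equation}
If \eqref{quad} holds on the star-shaped cone $\widehat\KK_\theta$, then $M$ is $L^1$-Liouville.

In particular, the condition $\Ric\ge0$ on $\widehat\KK_\theta$ implies the $L^1$-Liouville property if and only if $\theta\ge\theta_m$.
\end{theorem}
\begin{proof}
Let $\lambda=1/\cos^2\theta$ and $V=\lambda h_+^2-r^2$, so that $\{V>0\}=\KK_\theta$. We first show that $\Delta V\ge0$ at every $x\in\KK_\theta$.

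Put $a=h(x)>0$. A sequence of minimizing geodesics from $x$ to $\gamma(t_i)$, with $t_i\to+\infty$, subconverges to a ray $c:[a,+\infty)\to M$ such that $c(a)=x$ and $h(c(s))=s$. Along $c$ the function $h$ grows at unit rate and $r$ at most at unit rate, so $c$ stays in $\KK_\theta$. Since $r(c(s))\ge s$, we have $\Ric\ge-(m-1)B^2/s^2$ at $c(s)$. Moreover $h\ge t-d(\cdot,c(t))$ for every $t>a$, with equality at $x$. We apply Lemma \ref{lem-comp} (i) with $\sigma(s)=s^{-\beta}$ and let $t\to+\infty$. This gives $\Delta h\ge-k/h$ at $x$, and so
\[
\Delta h^2\ge2(1-k).
\]

Next, a minimizing geodesic from $o$ to $x$ lies in $\widehat\KK_\theta$. Hence $\Delta r\le(m-1)j'(r)/j(r)$ at $x$, where $j''=B^2(1+s^2)^{-1}j$, $j(0)=0$ and $j'(0)=1$. The Wronskian $s^{1+\beta}j'-(1+\beta)s^\beta j$ vanishes at $0$ and is nonincreasing, so $j'/j\le(1+\beta)/s$. Therefore
\begin{equation}\label{lapr}
\Delta r\le\frac{m-1+k}r,\qquad\Delta r^2\le2(m+k)\qquad\text{on }\KK_\theta .
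\end{equation}
By \eqref{angle}, $\Delta V\ge2\lambda(1-k)-2(m+k)\ge0$.

Suppose now that $M$ is not $L^1$-Liouville. For $R\ge1$ define
\[
\Phi_R=V-4\lambda R^2\Big(\frac rR-1\Big)_+^3 .
\]
If $r\ge2R$, the last term is at least $4\lambda(r-R)^2\ge\lambda r^2\ge V$. Thus $\{\Phi_R>0\}\subset\KK_\theta\cap B_{2R}(o)$. On this set \eqref{lapr} gives $\Delta\Phi_R\ge-C\,\mathbf 1_{\{R\le r\le2R\}}$. By Lemma \ref{lem-potential},
\[
0<\lambda-1=\Phi_R(x_0)\le C\int_{\{R\le r\le2R\}}G(x_0,y)\,dy .
\]
Letting $R\to+\infty$ we contradict Lemma \ref{lem-green}.

When $B=0$, condition \eqref{angle} reads $\theta\ge\theta_m$, and its necessity follows from Example \ref{ex-cone}.
\end{proof}

The second way starts from the Euclidean identity
\[
mx_1^2-|x|^2=\max_{t\in\rr}\Big\{\frac{m-1}m\,t^2-|x-te_1|^2\Big\}.
\]
It reaches the critical aperture for the cones $\CC_\theta$, under a sectional curvature bound.

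\begin{theorem}\label{th-sect}
The condition $\sect\ge0$ on $\CC_\theta$ implies the $L^1$-Liouville property if and only if $\theta\ge\theta_m$.
\end{theorem}
\begin{proof}
Necessity follows again from Example \ref{ex-cone}. Let $\theta\ge\theta_m$ and $\kappa=\sin\theta_m$, so that $\kappa^2=(m-1)/m$. For $T\ge1$ define
\[
\Phi_T=\max_{0\le t\le T}\big\{\kappa^2t^2-d(\cdot,\gamma(t))^2\big\}.
\]
This function is continuous, $\{\Phi_T>0\}\subset B_{2T}(o)$, and $\Phi_T(x_0)\ge\kappa^2$.

Suppose that $\Phi_T(x)>0$, and let the maximum be attained at $t$. Then $t>0$, and a constant speed minimizing geodesic $c:[0,1]\to M$ from $x$ to $\gamma(t)$ lies in $B_{\kappa t}(\gamma(t))\subset\CC_\theta$. Let $P_s$ be the parallel transport along $c$, and let $e\in T_xM$ be the unit vector with $P_1e=\gamma'(t)$. For $\xi\in T_xM$ set $\tau(\xi)=m\langle\xi,e\rangle$ if $t<T$, and $\tau(\xi)=0$ if $t=T$. For small $\xi$, the curve
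\[
s\mapsto\exp_{c(s)}P_s\big((1-s)\xi+s\,\tau(\xi)e\big)
\]
joins $\exp_x\xi$ to $\gamma(t+\tau(\xi))$. Let $\mathcal E(\xi)$ be the integral of its squared speed. Then
\[
\phi(\exp_x\xi)=\kappa^2(t+\tau(\xi))^2-\mathcal E(\xi)
\]
defines a smooth function $\phi\le\Phi_T$ near $x$, with $\phi(x)=\Phi_T(x)$. The transversal curves of the variation are geodesics and $\sect\ge0$ along $c$. Hence the second variation formula gives
\[
\tfrac12\operatorname{Hess}\phi(\xi,\xi)\ge\kappa^2\tau(\xi)^2-|\tau(\xi)e-\xi|^2\qquad\text{at }x.
\]
We take the trace in an orthonormal basis containing $e$. If $t<T$ we obtain
\[
\tfrac12\Delta\phi(x)\ge\kappa^2m^2-(m-1)^2-(m-1)=0,
\]
while if $t=T$ we obtain $\Delta\phi(x)\ge-2m$. Thus $\Delta\Phi_T\ge-2m\,\mathbf 1_{A_T}$ on $\{\Phi_T>0\}$, where $A_T=\bar B_{\kappa T}(\gamma(T))$.

If $M$ were not $L^1$-Liouville, Lemma \ref{lem-potential} would give $\kappa^2\le2m\int_{A_T}G(x_0,y)\,dy$ for every $T\ge1$. Since $A_T\subset\{r\ge(1-\kappa)T\}$, this contradicts Lemma \ref{lem-green}.
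\end{proof}

\begin{remark}\label{rmk-open}
Let $\theta_m^*$ be the infimum of the apertures $\theta$ for which $\Ric\ge0$ on $\CC_\theta$ implies the $L^1$-Liouville property in dimension $m$. Theorem \ref{th-sect} gives $\theta_2^*=\theta_2=\pi/4$. In every dimension, Theorem \ref{th-subcone} and Example \ref{ex-cone} give
\[
\frac1{8m}\le1-\sin\theta_m^*\le1-\sqrt{1-\frac1m}\le\frac1m ,
\]
which determines the order of magnitude of $1-\sin\theta_m^*$. We do not know whether $\theta_m^*=\theta_m$ for $m\ge3$, nor whether $\widehat\KK_\theta$ can be replaced by $\KK_\theta$ in Theorem \ref{th-star}. We do not claim that \eqref{angle} is optimal when $B>0$. Finally, for $q>1$ and $\Lambda\not\equiv0$, the necessity of \eqref{crit} has been proved only for the bound in terms of $h$.
\end{remark}

\end{document}
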